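\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Linear Bound on the Diameter of Axial Transportation Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An axial transportation polytope consists of the non-negative multi-way tables with prescribed $1$-marginals. We prove that every $p\times q\times s$ axial transportation polytope has diameter at most $24(p+q+s-2)$. This replaces the quadratic bound of De~Loera, Kim, Onn, and Santos by a bound of optimal order, and proves the Linear Hirsch Conjecture for these polytopes. The method gives a linear bound for $\omega$-way tables too, with a constant of order $\omega$. We also show that the constant $24$ cannot be lowered to $1$, even asymptotically. Thus the Hirsch Conjecture, which is true for classical transportation polytopes, is false for $3$-way axial ones.
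\end{abstract}

\maketitle

\section{Introduction}

This paper determines the order of growth of the diameter of axial transportation polytopes. Given non-negative vectors $u$, $v$, and $w$ of lengths $p$, $q$, and $s$ with the same positive sum, the \emph{$3$-way axial transportation polytope} of size $p\times q\times s$ is the set of non-negative tables $x=(x_{i,j,k})$ with
\[
\sum_{j,k}x_{i,j,k}=u_i\ \ (i\in[p]),\qquad
\sum_{i,k}x_{i,j,k}=v_j\ \ (j\in[q]),\qquad
\sum_{i,j}x_{i,j,k}=w_k\ \ (k\in[s]).
\]
The right-hand sides are the \emph{$1$-marginals}, or \emph{margins}. The \emph{$\omega$-way} axial transportation polytopes of size $n_1\times\cdots\times n_\omega$ are defined in the same way, and $\omega=2$ gives the classical transportation polytopes. The defining equations have rank
\[
N=n_1+\cdots+n_\omega-\omega+1.
\]
The \emph{diameter} of a polytope is the largest distance between two vertices in its graph, and its \emph{Hirsch bound} is its number of facets minus its dimension. For an axial transportation polytope the Hirsch bound is at most $N$. The polytope is \emph{non-degenerate} if it is simple and has dimension $n_1\cdots n_\omega-N$.

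The classical case is well understood. Brightwell, van den Heuvel, and Stougie (see~\cite{BHS}) found the first linear bound, $8(p+q-2)$. Hurkens lowered the constant (see~\cite{DK}), and Borgwardt, De~Loera, and Finhold reached the Hirsch bound. We will use their result in the following form.

\begin{theorem}[Borgwardt, De~Loera, and Finhold~\cite{BDF}]\label{thm:BDF}
Every $p\times q$ classical transportation polytope has diameter at most $p+q-1$.
\end{theorem}

For $3$-way axial polytopes, the best earlier bound that we know of is the quadratic bound $2(p+q+s-3)^2$ of De~Loera, Kim, Onn, and Santos (see~\cite{DKOS}, and Chapter~3 of Kim's dissertation~\cite{Kim}). Our main result is a linear one.

\begin{theorem}\label{thm:main}
Every $3$-way axial transportation polytope of size $p\times q\times s$ has diameter at most
\[
\min\{\,24(p+q+s-2),\ 31(p+q)+9s\,\}.
\]
\end{theorem}

The proof works for any number of indices.

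\begin{theorem}\label{thm:multiway}
Let $\omega\ge2$. Every $\omega$-way axial transportation polytope has diameter at most
\[
(8\omega+30\lceil\log_2\omega\rceil-45)\,N.
\]
\end{theorem}

Since directions of size one can be discarded, this also gives a bound $O(N^2)$ that does not depend on $\omega$. Our third theorem shows that Theorem~\ref{thm:main} has the right order, and that Theorem~\ref{thm:BDF} has no exact $3$-way analogue.

\begin{theorem}\label{thm:lower}
There is a constant $\eta>0$ for which there are non-degenerate $p\times q\times s$ axial transportation polytopes, with $\min\{p,q,s\}$ arbitrarily large, of diameter at least $(1+\eta)(p+q+s)$.
\end{theorem}

These theorems settle two problems from the literature:
\begin{enumerate}
\item De~Loera and Kim (see~\cite{DK}) asked whether the diameter of $3$-way axial transportation polytopes is bounded by a universal constant times $p+q+s$. By Theorem~\ref{thm:main}, it is.
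\item De~Loera, Kim, Onn, and Santos (see Section~2 of~\cite{DKOS} and Chapter~3 of~\cite{Kim}) conjectured that the diameter of a non-degenerate axial transportation polytope with $p,q,s\ge3$ equals its Hirsch bound. By Theorem~\ref{thm:lower}, this is false.
\end{enumerate}

The upper bounds build on two earlier ideas. From~\cite{BHS} we take the plan of moving both given vertices until they agree on a row or column, which is then set aside. From~\cite{DKOS} we take the observation that a move which changes few entries can be followed along the boundary of a polygon with few sides. The path of~\cite{DKOS} treats the indices in a fixed order and may spend a linear number of pivots on each. We instead choose the order adaptively, and count pivots by amortization, until two of the three directions are fused into one. The lower bound combines Santos' counter-example to the Hirsch Conjecture (see~\cite{Santos}) with the universality theorem of De~Loera and Onn (see~\cite{DO}). Those results only give a non-Hirsch \emph{face}, and the work lies in excluding shortcuts outside that face.

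Section~\ref{sec:pivots} describes the local move. Theorems~\ref{thm:main} and~\ref{thm:multiway} are proved in Section~\ref{sec:diameter}, and Theorem~\ref{thm:lower} in Section~\ref{sec:nonhirsch}.

\section{Faces and pivots of axial transportation polytopes}\label{sec:pivots}

Write an axial transportation polytope as $P=\{z\mid Az=b,\ z\ge0\}$. A position in the table is a \emph{cell}. For a cell $\alpha$, let $e_\alpha$ be its unit vector and $A_\alpha$ its column of $A$. A set of cells is \emph{independent} if its columns are linearly independent, and is a \emph{basis} if it also has $N$ elements. The \emph{support} $\supp(z)$ is the set of cells where $z$ is non-zero. We use the following standard facts. A point of $P$ is a vertex exactly when its support is independent. The faces of $P$ are the sets
\[
P(E,b)=\{z\ge0\mid Az=b,\ \supp(z)\subseteq E\}.
\]
If $E$ consists of an independent set and $m$ more cells, then $\dim P(E,b)\le m$.

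The next lemma is a variant of the octagon argument of~\cite{DKOS}. The additions that we need are parts (2) and (3), which control both the cell that leaves the support and the value of a functional. Degenerate polytopes are allowed here and in Section~\ref{sec:diameter}.

\begin{lemma}\label{lem:exchange}
Let $x$ be a vertex of $P$. Let $\alpha,\beta,\gamma,\delta$ be distinct cells with $\beta,\gamma\in\supp(x)$, and suppose that $g=e_\alpha+e_\delta-e_\beta-e_\gamma$ satisfies $Ag=0$. Of $\beta$ and $\gamma$, call the one with the smaller entry in $x$ \emph{light} and the other \emph{heavy}, breaking a tie arbitrarily. Let $\varphi$ be a linear functional with $\varphi(g)=0$. Then $P$ has a vertex $x'$ such that:
\begin{enumerate}
\item $\supp(x')\subseteq\supp(x)\cup\{\alpha,\delta\}$;
\item the light cell is not in $\supp(x')$;
\item $\varphi(x')\ge\varphi(x)$;
\item $\dist(x,x')\le2\,|\{\beta,\gamma\}\setminus\supp(x')|$.
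\end{enumerate}
\end{lemma}

\begin{proof}
Say $\beta$ is light. The face $G=P(\supp(x)\cup\{\alpha,\delta\},b)$ has dimension at most two. It contains $x$ and the point $y=x+x_\beta g$, which has $y_\beta=0$ and $\varphi(y)=\varphi(x)$. Let $x'$ be a vertex maximizing $\varphi$ on the face $G\cap\{z_\beta=0\}$. Then (1), (2), and (3) hold. If $G$ is a segment or a polygon with at most five sides, then $\dist(x,x')\le2$ and (4) holds too.

Suppose $G$ is a polygon with at least six sides. Since $\dim G=2$, we have $x_\alpha=x_\delta=0$. Each side is the zero set of a coordinate that is not constant on $G$. A coordinate other than $\alpha,\beta,\gamma,\delta$ does not change in the direction $g$, so it can only define a side parallel to $g$. There are at most two such sides. Hence $G$ is a hexagon, with two sides parallel to $g$ and one side for each of $\alpha,\beta,\gamma,\delta$.

The two parallel sides separate the sides whose coordinates increase along $g$, namely $\alpha$ and $\delta$, from those whose coordinates decrease, namely $\beta$ and $\gamma$. So the only vertex at distance three from $x$ in the hexagon is the one where $z_\beta=z_\gamma=0$. If $x'$ is that vertex, the right-hand side of (4) equals four. Otherwise $\dist(x,x')\le2$.
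\end{proof}

We call the passage from $x$ to $x'$ an \emph{exchange}. An exchange may alter every non-zero entry of $x$, and may remove cells other than $\beta$ and $\gamma$ from the support. We will use nothing about it beyond (1)--(4).

\begin{example}
Consider the $2\times2\times2$ table $x$ with non-zero entries $x_{1,2,1}=3$, $x_{2,1,2}=4$, $x_{1,1,2}=1$, and $x_{1,2,2}=2$. It is a vertex of the polytope defined by its margins. Take $\alpha=(1,1,1)$, $\beta=(1,2,1)$, $\gamma=(2,1,2)$, and $\delta=(2,2,2)$. In the coordinates $(z_\alpha,z_\delta)$, the face $G$ is the hexagon with consecutive vertices
\[
x=(0,0),\quad(1,0),\quad(3,2),\quad(3,4),\quad(2,4),\quad(0,2).
\]
The light cell $\beta$ vanishes at $(3,2)$ and $(3,4)$. For $\varphi=z_\alpha-z_\delta$, the exchange goes to $(3,2)$ along two sides. For $\varphi=z_\delta-z_\alpha$, it goes to $(3,4)$ along three sides and removes $\gamma$ as well.
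\end{example}

\section{The diameter of axial transportation polytopes}\label{sec:diameter}

Let $P$ be an $\omega$-way axial transportation polytope with $\omega\ge3$. Indices with margin zero can be deleted, so we assume that all margins are positive. We single out two directions, of sizes $p$ and $q$, and write a cell as $(i,j,k)$. Here $i\in[p]$ is its \emph{row}, $j\in[q]$ is its \emph{column}, and its \emph{label} $k\in K$ is the tuple of all remaining indices. Thus $K=[s]$ in the $3$-way case. We say that this cell lies \emph{over} $(i,j)$, and we put $z_{i,j,+}=\sum_k z_{i,j,k}$.

Our goal is to move two given vertices into one face on which all the sums $z_{i,j,+}$ are constant. Such a face will be an $(\omega-1)$-way axial transportation polytope. We fix the sums one at a time, as in the northwest corner rule, but in an order that depends on the two vertices.

\begin{definition}
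Let $I\subseteq[p]$ and $J\subseteq[q]$ be non-empty, let $T\subseteq[p]\times[q]$ be disjoint from $I\times J$, and consider the face
\[
F=\{z\in P\mid z_{i,j,+}=0\text{ for all }(i,j)\notin T\cup(I\times J)\}.
\]
We call $(I,J,T)$ a \emph{stage} if:
\begin{enumerate}
\item $F$ is non-empty, and $z_{i,j,+}$ is constant on $F$ for every $(i,j)\in T$;
\item $|T|\le p+q-|I|-|J|$;
\item the \emph{residual margins} $\bar u_i=\sum_{j\in J}z_{i,j,+}$ for $i\in I$ and $\bar v_j=\sum_{i\in I}z_{i,j,+}$ for $j\in J$, which are constant on $F$ by (1), are positive.
\end{enumerate}
\end{definition}

The first stage is $([p],[q],\emptyset)$, whose face is $P$. If $|I|,|J|\ge2$, each pair $(i,j)\in I\times J$ determines a \emph{successor} $(I',J',T')$. To get it, add $(i,j)$ to $T$, delete $i$ from $I$ if $\bar u_i\le\bar v_j$, and delete $j$ from $J$ if $\bar v_j\le\bar u_i$. The face of the successor is
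\[
F'=\{z\in F\mid z_{i,j,+}=\min\{\bar u_i,\bar v_j\}\}.
\]
Lemma~\ref{lem:step} shows that $F'$ is non-empty, and it follows that the successor is a stage.

Let $x$ be a vertex of $F$. The cells of $\supp(x)$ over $I\times J$ are \emph{active}. An active cell is \emph{repeated} if another active cell has the same label. Let $\ell(x)$ be the number of distinct labels of active cells, and let $\rho(x)$ be the number of repeated cells. Let $r_i(x)$ and $c_j(x)$ be the numbers of repeated cells in row $i$ and in column $j$. The number of active cells can be much larger than $|I|+|J|$, but the number of repeated cells cannot.

\begin{lemma}\label{lem:repeated}
Every vertex $x$ of $F$ satisfies $\rho(x)\le2(|I|+|J|-2)$.
\end{lemma}

\begin{proof}
For each label carried by $m\ge2$ active cells $\alpha_1,\dots,\alpha_m$, form the $m-1$ vectors $A_{\alpha_t}-A_{\alpha_1}$ with $2\le t\le m$. Taken over all such labels, these vectors are linearly independent, because $\supp(x)$ is independent. Each is supported on the equations of $I$ and $J$, and has sum zero on $I$ and on $J$. So there are at most $|I|+|J|-2$ of them. The lemma follows from $m\le2(m-1)$.
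\end{proof}

The next lemma bounds the cost of passing to a successor. Cells that are not repeated are paid for by a decrease in the number of labels. Of the repeated cells in row $i$, at most the fraction $\bar v_j/\bar u_i$ has to be paid for.

\begin{lemma}\label{lem:step}
Let $(I,J,T)$ be a stage with $|I|,|J|\ge2$, let $x$ be a vertex of its face $F$, and let $(i,j)\in I\times J$. Then the face $F'$ of the successor has a vertex $x'$ with
\[
\dist(x,x')\le4\bigl(\ell(x)-\ell'(x')\bigr)+2c_j(x)+2\left\lfloor r_i(x)\,\frac{\bar v_j}{\bar u_i}\right\rfloor,
\]
where $\ell'$ counts labels of active cells with respect to the successor.
\end{lemma}

\begin{proof}
We perform a sequence of exchanges in $F$, starting at $x$. For the current vertex $z$, let $D$ be the set of cells of $\supp(z)$ over $(I\times J)\setminus\{(i,j)\}$. Let $R$ and $C$ be the sets of cells of $D$ in row $i$ and in column $j$. Call the sum of the entries of $z$ on a set its \emph{mass}. Then $R$ has mass $\bar u_i-z_{i,j,+}$ and $C$ has mass $\bar v_j-z_{i,j,+}$. So $z\in F'$ as soon as $R$ or $C$ is empty.

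A cell of $D$ is \emph{alone} if no other cell currently in $D$ has its label. At the start, color a cell of $R\cup C$ \emph{red} if it is repeated in $x$, and \emph{blue} otherwise. Colors never change, and every blue cell is alone at the start.

While $R$ and $C$ are both non-empty, apply Lemma~\ref{lem:exchange} with the following choices.
\begin{enumerate}
\item[(a)] If the cell $\beta$ of the previous exchange is still in $R$, use it again. Otherwise let $\beta$ be a blue cell of $R$ if there is one, and a cell of $R$ with largest entry if there is none. Let $\gamma$ be any cell of $C$.
\item[(b)] Say $\beta$ lies over $(i,j')$ and $\gamma$ lies over $(i',j)$. Then $\alpha$ lies over $(i,j)$ and $\delta$ lies over $(i',j')$. If the light cell is alone, $\alpha$ takes the label of the light cell and $\delta$ that of the heavy cell. Otherwise $\alpha$ takes the label of the heavy cell and $\delta$ that of the light cell.
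\item[(c)] The functional is $\varphi(z)=z_\beta-\sum_{j''\in J\setminus\{j\}}z_{i,j'',+}$, which is minus the mass of $R\setminus\{\beta\}$.
\end{enumerate}
The pairs $\{\alpha,\delta\}$ and $\{\beta,\gamma\}$ use the same rows, columns, and labels, so $Ag=0$. Also $\varphi(g)=0$. The cells $\alpha$ and $\delta$ lie over $I\times J$, so the new vertex is in $F$. The only cell that can enter $D$ is $\delta$, which is in neither row $i$ nor column $j$. Hence $R\cup C$ shrinks strictly at each exchange, and the process ends at a vertex $x'$ of $F'$.

Say that a cell is \emph{spent} if it leaves the support in an exchange in which it is $\beta$ or $\gamma$. By Lemma~\ref{lem:exchange}(4), $\dist(x,x')$ is at most twice the number of spent cells. At most $c_j(x)$ red cells of $C$ are spent. We count the two other kinds.

\smallskip
\emph{Blue cells.} The set of labels occurring in $D$ never gains an element. Say that a label is \emph{lost} in the exchange where it leaves this set. At the start $D$ has at most $\ell(x)$ labels. At the end $D$ contains all cells of $\supp(x')$ over $I'\times J'$. So at most $\ell(x)-\ell'(x')$ labels are lost.

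Let $\kappa$ be a spent blue cell. Consider the first exchange after which $\kappa$ is outside $D$ or is not alone. There are two cases.
\begin{itemize}
\item If $\delta$ does not take the label of $\kappa$, then $\kappa$ has left $D$ and its label is lost. Charge $\kappa$ to its own label.
\item If $\delta$ takes the label of $\kappa$, then $\kappa$ is $\beta$ or $\gamma$, since it was alone. By rule (b), $\kappa$ is the heavy cell and the light cell was alone too. The light cell leaves the support and $\alpha\notin D$, so the label of the light cell is lost. Charge $\kappa$ to that label.
\end{itemize}
A label is charged only in the exchange where it is lost, and at most once in each of the two ways. Hence at most $2(\ell(x)-\ell'(x'))$ blue cells are spent.

\smallskip
\emph{Red cells of $R$.} Put $r=r_i(x)$. Let $\beta_1,\dots,\beta_t$ be the spent red cells of $R$ in order, and assume $t\ge1$. By rule (a), $R$ has no blue cell once $\beta_1$ is chosen, and each $\beta_{h+1}$ is chosen immediately after $\beta_h$ is spent. Let $m_0\le\bar u_i$ be the mass of $R$ when $\beta_1$ is chosen, and let $m_h$ be its mass just after $\beta_h$ is spent.

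When $\beta_h$ is chosen, it has the largest entry among at most $r-h+1$ cells of total mass $m_{h-1}$. By rule (c) and Lemma~\ref{lem:exchange}(3), the mass of $R\setminus\{\beta_h\}$ does not increase while $\beta_h$ is in use. Therefore
\[
m_h\le m_{h-1}\,\frac{r-h}{r-h+1},\qquad\text{and so}\qquad m_t\le\bar u_i\,\frac{r-t}{r}.
\]
On the other hand, $z_{i,j,+}\le\bar v_j$ on all of $F$, so $m_t\ge\bar u_i-\bar v_j$. Thus $t\le r\bar v_j/\bar u_i$.

\smallskip
Adding the three counts and doubling gives the bound.
\end{proof}

Now we show that one pair $(i,j)$ is cheap for two vertices at once.

\begin{lemma}\label{lem:choice}
Let $(I,J,T)$ be a stage with $|I|,|J|\ge2$, and let $x$ and $y$ be vertices of its face. Then the face of some successor has vertices $x'$ and $y'$ with
\[
\dist(x,x')+\dist(y,y')\le30+4\bigl(\ell(x)-\ell'(x')\bigr)+4\bigl(\ell(y)-\ell'(y')\bigr).
\]
\end{lemma}

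\begin{proof}
The statement is symmetric in rows and columns, so assume $|I|\le|J|$. Put $r_i=r_i(x)+r_i(y)$, $c_j=c_j(x)+c_j(y)$, and $\rho=\rho(x)+\rho(y)$. Then $\sum_i r_i=\sum_j c_j=\rho$, and Lemma~\ref{lem:repeated} gives $\rho<8|J|$. Let $W=\sum_{i\in I}\bar u_i=\sum_{j\in J}\bar v_j$.

Choose $i\in I$ with $r_i/\bar u_i\le\rho/W$. For this row,
\[
\sum_{j\in J}\Bigl(c_j+r_i\,\frac{\bar v_j}{\bar u_i}\Bigr)=\rho+r_i\,\frac{W}{\bar u_i}\le2\rho<16|J|.
\]
Choose a column $j$ whose summand is less than $16$. Then the integer
\[
c_j(x)+c_j(y)+\lfloor r_i(x)\bar v_j/\bar u_i\rfloor+\lfloor r_i(y)\bar v_j/\bar u_i\rfloor
\]
is at most $15$. Apply Lemma~\ref{lem:step} to $x$ and to $y$ with this pair $(i,j)$.
\end{proof}

\begin{proposition}\label{prop:fuse}
Let $p,q\ge2$, and let $x$ and $y$ be vertices of $P$. Then $P$ has a face $\hat F$ with vertices $\hat x$ and $\hat y$ such that:
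\begin{enumerate}
\item $\dist(x,\hat x)+\dist(y,\hat y)\le30(p+q-3)+8\min\{|K|,N\}$;
\item $\hat F$ is affinely isomorphic to an $(\omega-1)$-way axial transportation polytope, in which the two chosen directions are replaced by one of size at most $p+q-1$ and the other directions are unchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
Start at the first stage and apply Lemma~\ref{lem:choice} until $|I|=1$ or $|J|=1$. Each application begins with $|I|+|J|\ge4$ and lowers this sum, so there are at most $p+q-3$ applications. The label terms telescope. At the first stage $\ell(x)$ and $\ell(y)$ are at most $\min\{|K|,N\}$, because a vertex has at most $N$ non-zero entries. This proves (1).

Let $\hat F$ be the face of the last stage, and let $H=T\cup(I\times J)$. Now $|I\times J|=|I|+|J|-1$, so $|H|\le p+q-1$. On $\hat F$, each sum $z_{i,j,+}$ with $(i,j)\in I\times J$ equals a residual margin. Hence $z_{i,j,+}$ has a constant value $a_{i,j}$ on $\hat F$ for every $(i,j)\in H$. Since $\hat F$ is non-empty, these values add up to the margins of $P$ in each row and column. So $\hat F$ consists of all non-negative tables supported on $H\times K$ that have $z_{i,j,+}=a_{i,j}$ for $(i,j)\in H$ and have the margins of $P$ in the other directions. Regarding $H$ as a single index set proves (2).
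\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If one of $p,q,s$ equals one, the result follows from Theorem~\ref{thm:BDF}. Otherwise apply Proposition~\ref{prop:fuse} to two vertices $x$ and $y$. The face $\hat F$ is a classical transportation polytope with at most $p+q-1$ rows and with $s$ columns. By Theorem~\ref{thm:BDF},
\begin{equation}\label{eq:exact}
\dist(x,y)\le30(p+q-3)+8s+(p+q+s-2)=31(p+q)+9s-92.
\end{equation}
This holds for each ordering of the three directions. If $s$ is the largest size, the right-hand side is at most $\frac{71}{3}(p+q+s)-92<24(p+q+s-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiway}]
By Proposition~\ref{prop:fuse}, fusing two directions of sizes $p$ and $q$ takes at most $30((p-1)+(q-1))+8N$ steps and does not increase $N$. If $p=1$ or $q=1$, it takes no steps.

We fuse in rounds. In each round, split the current directions into pairs, with at most one left over, and fuse the pairs one after another. The numbers $(p-1)+(q-1)$ of one round have sum less than $N$. After $\lceil\log_2\omega\rceil-1$ rounds, with $\omega-2$ fusions in all, two directions remain and Theorem~\ref{thm:BDF} applies. The total number of steps is at most
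\[
30(\lceil\log_2\omega\rceil-1)N+8(\omega-2)N+N.\qedhere
\]
\end{proof}

\begin{remark}
With $s$ the largest size, \eqref{eq:exact} is smaller than $2(p+q+s-3)^2$ whenever $p+q+s\ge14$. Our paths may leave the smallest face containing their endpoints, so they give no bound on the diameters of faces.
\end{remark}

\begin{openproblem}
Is the diameter of every $\omega$-way axial transportation polytope $O(N)$, with a constant independent of $\omega$? For size $2\times\cdots\times2$, Theorem~\ref{thm:multiway} gives only $O(\omega^2)$.
\end{openproblem}

\section{Many non-Hirsch transportation polytopes}\label{sec:nonhirsch}

In this section we prove Theorem~\ref{thm:lower}. If two vertices of a non-degenerate axial polytope have supports that are disjoint bases, then every path between them has at least $N$ steps. We construct such a pair for which many additional steps are forced. We rely on two published results.

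\begin{theorem}[Santos, Theorems~1.5 and~1.6 in~\cite{Santos}]\label{thm:santos}
For $d=43$, there is a $d$-polytope $Q$ with $2d$ facets and two vertices at distance at least $d+1$, such that every facet contains exactly one of the two vertices.
\end{theorem}

\begin{theorem}[De~Loera and Onn~\cite{DO}]\label{thm:universal}
Every rational polytope is affinely isomorphic to a face of a $3$-way axial transportation polytope.
\end{theorem}

We may assume that $Q$ is simple and rational. Indeed, its two special vertices lie on exactly $d$ facets each, so they persist under small perturbations. A small generic change of the right-hand sides of the facet inequalities makes $Q$ simple. It refines the normal fan, so it does not decrease the distance between the two vertices. The combinatorial type of a simple polytope is stable under small changes of its inequalities, which can therefore be made rational.

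The first lemma separates the supports of the two special vertices. Its construction plays the role of the wedge of Klee and Walkup (see~\cite{KW}), but stays among faces of axial polytopes.

\begin{lemma}\label{lem:block}
There are a face $P(E,b_0)$ of a $3$-way axial transportation polytope, a set $\Gamma\subseteq E$, and vertices $\tilde x$ and $\tilde y$ of this face such that:
\begin{enumerate}
\item $\supp(\tilde x)$ and $\supp(\tilde y)$ are disjoint, and $|\Gamma\cap\supp(\tilde y)|=d$.
\item Let $\supp(\tilde x)=B_0,B_1,\dots,B_m=\supp(\tilde y)$ be independent subsets of $E$ with $|B_t\setminus B_{t-1}|\le1$, each containing the support of a point of $P(E,b_0)$. Then $B_t\setminus B_{t-1}$ contains a cell of $\Gamma$ for at least $d+1$ values of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:universal}, we identify $Q$ with a face $P(E_0,b)$, where $E_0$ is the union of the supports of the points of $Q$. Let $x$ and $y$ be the two special vertices. Some point of $Q$ is positive on all of $E_0$, so the affine hull of $Q$ consists of all real tables supported on $E_0$ with margins $b$. For each facet of $Q$, choose one cell whose coordinate defines it. Let $\Gamma$ be the set of these $2d$ cells.

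The inequalities of the cells in $E_0\setminus\Gamma$ are redundant. So if we translate $Q$ by adding $1$ to each of these coordinates and change $b$ accordingly, the result is again $P(E_0,b)$. Thus we may assume that the coordinates in $E_0\setminus\Gamma$ are positive on all of $Q$. Fix a number $M$ larger than every coordinate of every point of $Q$.

For each cell $\kappa=(i,j,k)\in E_0\setminus\Gamma$, add six indices $i',i'',j',j'',k',k''$ of its own, two in each direction and each with margin $M$. Add also six cells, whose entries we name as follows:
\[
\begin{array}{c|cccccc}
\text{cell}&(i,j',k')&(i',j,k)&(i',j',k')&(i'',j'',k'')&(i',j'',k'')&(i'',j',k')\\ \hline
\text{entry}&a_1&a_2&f_1&f_2&t_1&t_2
\end{array}
\]
Let $E$ be the enlarged set of cells and $b_0$ the enlarged vector of margins. The equations of the six new indices are
\[
a_2+f_1+t_1=a_1+f_1+t_2=f_2+t_2=f_2+t_1=M.
\]
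They force $t_1=t_2$ and $a_1=a_2$. Hence the new cells contribute the same amount $a_1$ to the margins of $i$, $j$, and $k$. So each $\tilde z\in P(E,b_0)$ has a \emph{projection} $z\in Q$, given by $z_\kappa=\tilde z_\kappa+a_1$ for $\kappa\in E_0\setminus\Gamma$ and by $z=\tilde z$ on $\Gamma$.

The points that project to a given $z\in Q$ are obtained by choosing parameters $(\lambda,\mu)\in[0,1]^2$ for each $\kappa\in E_0\setminus\Gamma$ and setting
\begin{gather*}
\tilde z_\kappa=(1-\lambda)z_\kappa,\qquad a_1=a_2=\lambda z_\kappa,\qquad t_1=t_2=\mu(M-a_1),\\
f_1=(1-\mu)(M-a_1),\qquad f_2=a_1+f_1.
\end{gather*}
Since $0<z_\kappa<M$, the parameters alone determine which of these seven entries vanish.

Let $\tilde x$ be the lift of $x$ with all parameters $(1,0)$, and let $\tilde y$ be the lift of $y$ with all parameters $(0,1)$. Of the seven entries, $\tilde x$ uses $a_1,a_2,f_1,f_2$, while $\tilde y$ uses $\tilde z_\kappa,t_1,t_2$. On $\Gamma$, the supports of $x$ and $y$ are complementary sets of size $d$. This proves (1). A point of $P(E,b_0)$ supported in $\supp(\tilde x)$ has all parameters $(1,0)$, and its projection lies on every facet through $x$, so it equals $\tilde x$. Hence $\tilde x$ is a vertex, and likewise so is $\tilde y$.

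For (2), let $B\subseteq E$ be independent and contain the support of $\tilde z\in P(E,b_0)$, with projection $z$. Suppose $z'\in Q$ vanishes on $\Gamma\setminus B$. Lifting $z'$ with the parameters of $\tilde z$ gives a point of $P(E,b_0)$ supported in $B$. By independence this point is $\tilde z$, so $z'=z$. Thus the facets indexed by $\Gamma\setminus B$ intersect exactly in $z$. Since $Q$ is simple, $z$ is a vertex and $\Gamma\setminus B$ indexes all $d$ facets through it.

The sequence $B_0,\dots,B_m$ therefore gives a sequence of vertices of $Q$ from $x$ to $y$. If $B_t\setminus B_{t-1}$ has no cell of $\Gamma$, the vertex does not change. Otherwise the two vertices share $d-1$ facets and are adjacent. As $x$ and $y$ are at distance at least $d+1$ in $Q$, part (2) follows.
\end{proof}

The second lemma removes degeneracy while keeping the supports disjoint.

\begin{lemma}\label{lem:perturb}
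Let $x$ and $y$ be vertices with disjoint supports of a $3$-way axial transportation polytope. Add two new indices in each direction, and let $b$ be the vector of margins extended by zeros. Then there is a non-degenerate axial transportation polytope $P^*$ of the enlarged size such that:
\begin{enumerate}
\item The support of each vertex of $P^*$ is a basis, and contains the support of a non-negative table with margins $b$.
\item $P^*$ has two vertices with disjoint supports $X\supseteq\supp(x)$ and $Y\supseteq\supp(y)$, where every cell of $X\setminus\supp(x)$ and of $Y\setminus\supp(y)$ uses a new index.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ and $N$ refer to the enlarged size, and let $V$ be the column space of $A$. Name the new indices $+$ and $-$ in each direction. Among the cells with at least two new indices, let $S^+$ and $S^-$ consist of those for which the product of the signs is positive and negative, respectively.

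The columns of $S^+$ and those of $S^-$ have the same sum $c_0$. Indeed,
\[
A_{(i,+,+)}+A_{(i,-,-)}=A_{(i,+,-)}+A_{(i,-,+)}
\]
for each old index $i$, and similarly in the other directions. The four cells of $S^+$ with three new indices use each new index twice, and so do the four such cells of $S^-$.

Each of $S^+$ and $S^-$ spans $V$. Indeed, any two of its four cells with three new indices share an index that the other two do not use. In a linear relation among these four columns, any two coefficients therefore sum to zero, so all four vanish. Each old index then raises the rank by one, and $N$ is the number of old indices plus four.

It follows that $c_0$ lies in the interior, relative to $V$, of the cones generated by the columns of $S^+$ and of $S^-$. So we can choose a vector $c$ in both cones that lies in no proper subspace of $V$ spanned by columns of $A$. Let $P^*$ have margins $b+\epsilon c$, for a sufficiently small $\epsilon>0$.

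The vector $b+\epsilon c$ also avoids all those subspaces. So the support of every vertex of $P^*$ is a basis, and $P^*$ is non-degenerate. If $b$ has a negative coordinate in some basis, then so does $b+\epsilon c$. There are finitely many bases, so (1) holds for small $\epsilon$.

Apply Carath\'eodory's theorem in the quotient of $V$ by the span of the columns of $\supp(x)$. It expresses the image of $c$ as a positive combination of linearly independent images of columns, indexed by a set $X_1\subseteq S^+$. Then $X=\supp(x)\cup X_1$ is independent and its span contains $b$ and $c$. The coefficients of $b+\epsilon c$ are positive on $X_1$, and for small $\epsilon$ they are positive on $\supp(x)$ too. Hence $X$ is the support of a vertex of $P^*$. Construct $Y$ in the same way from $y$ and $S^-$. The four sets $\supp(x)$, $\supp(y)$, $S^+$, and $S^-$ are pairwise disjoint, which proves (2).
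\end{proof}

As in~\cite{Santos}, we use many copies of one example to get an excess of linear size.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the table of Lemma~\ref{lem:block} have $n_0$ indices in all. Place $h$ copies of it on disjoint sets of indices, as diagonal \emph{blocks} of a larger table, each with margins $b_0$. Putting $\tilde x$ in every block gives a vertex $x$ of the resulting axial polytope, and putting $\tilde y$ in every block gives a vertex $y$. Their supports are disjoint. Let $b$, $P^*$, $X$, and $Y$ be given by Lemma~\ref{lem:perturb}. The size $p\times q\times s$ of $P^*$ satisfies $p+q+s=hn_0+6$ and $\min\{p,q,s\}>h$.

Let $X=B_0,B_1,\dots,B_m=Y$ be the supports of the vertices along any path in $P^*$ between these two vertices. Exactly one cell enters at each step. Call a step \emph{ordinary} if a cell of $Y$ enters for the first time, and \emph{extra} otherwise. Since $X\cap Y=\emptyset$, there are exactly $N=p+q+s-2$ ordinary steps.

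We claim that, for each block, the entering cell of some extra step uses an index of that block. Suppose this fails for some block, and let $E$ and $\Gamma$ denote its copies of the sets in Lemma~\ref{lem:block}. Then every cell of every $B_t$ that uses an index of the block belongs to $X\cup Y$. Such a cell either lies in $E$ or uses one of the six new indices.

By Lemma~\ref{lem:perturb}(1), $B_t$ contains the support of a non-negative table with margins $b$. This table vanishes on all cells that use a new index, because those indices have margin zero. Hence its restriction to $E$ is a point of $P(E,b_0)$. So the sets $B_t\cap E$ satisfy the hypotheses of Lemma~\ref{lem:block}(2), and a cell of $\Gamma$ enters in at least $d+1$ steps. At most $|\Gamma\cap Y|=d$ of these steps are ordinary. One of them is therefore extra, a contradiction. This proves the claim.

A cell uses indices of at most three blocks, so there are at least $h/3$ extra steps. The diameter of $P^*$ is thus at least
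\[
N+\frac h3=(p+q+s)-2+\frac{p+q+s-6}{3n_0}.
\]
For large $h$ this is at least $(1+\eta)(p+q+s)$, with $\eta=1/(4n_0)$.
\end{proof}

Already $h=1$ gives a polytope whose diameter exceeds its Hirsch bound. The examples are very large, and we have not tried to optimize $\eta$ or the constant in Theorem~\ref{thm:main}.

\begin{openproblem}
What is the supremum of the ratio of the diameter to $p+q+s-2$, over all $3$-way axial transportation polytopes? By Theorem~\ref{thm:lower} and~\eqref{eq:exact}, it is greater than $1$ and at most $71/3$.
\end{openproblem}

\begin{openproblem}
What is the smallest size of a $3$-way axial transportation polytope whose diameter exceeds its Hirsch bound?
\end{openproblem}

\end{document}
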